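\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Act}{\mathbb{U}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\rc}{\mathscr{R}}
\newcommand{\trc}{\widetilde{\mathscr{R}}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\df}{\coloneqq}
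\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Asymptotic optimality for Markov-modulated many-server queues]
{Asymptotic optimality for Markov-modulated multiclass many-server queues:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the discounted and ergodic scheduling problems for multiclass
many-server queues in a rapidly switching Markov environment. Arapostathis, Das,
Pang and Zheng assert that, in the averaged Halfin--Whitt regime, the optimal
costs converge to those of a controlled diffusion with averaged coefficients. We
show by an example that this is false in the stated generality, because a
scheduler can profit from following the environment. We then give a short proof
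of a corrected statement. The asserted upper bound always holds. The lower bound
holds for policies that are asymptotically uncorrelated with the environment,
and for all policies if the differences between service and abandonment rates
are not modulated. Under an explicit condition on the rates we also identify the
true limit for unrestricted policies. One argument, based on a contraction and a
discrete-time Bellman equation, covers both criteria and allows a singular
covariance matrix.
\end{abstract}

\maketitle

\section{Introduction}

Scheduling problems for multiclass many-server queues in the Halfin--Whitt
(H--W) regime are commonly approximated by diffusion control problems.
Convergence of the optimal costs is proved in \cite{AMR04} for the discounted
criterion, and in \cite{ABP15} for the long-run average (ergodic) criterion. For
queues in a Markov environment, see \cite{ABMT} on functional limit theorems,
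\cite{BGL14} on single-server scheduling, and \cite{APZb} on steady-state
approximations.

Arapostathis, Das, Pang and Zheng \cite{ADPZ} combine the two settings. Their
main results, Theorems~2.2 and~2.3, state that the optimal discounted and
ergodic costs converge to those of a diffusion whose coefficients are averaged
over the environment. (We refer to the arXiv version throughout.) The two
criteria are treated separately there. The argument uses classical solutions of
two Hamilton--Jacobi--Bellman (HJB) equations, ergodic occupation measures, a
spatial truncation of controls, and Foster--Lyapunov inequalities for modified
priority policies. The later work \cite{APZa} on renewal environments takes the
same route.

In this paper we give a proof that needs none of these tools. We also have to
correct the statement, which is false as it stands (Proposition~\ref{P2.1}). The
policies of \cite{ADPZ} observe the environment and may preempt at will. They
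can therefore keep the queue in whichever class is currently the most impatient,
and the averaged diffusion has no control with this effect. We prove the
following, for both criteria and every speed of the environment.
\begin{enumerate}
\item The upper bound asserted in \cite{ADPZ} holds with no further hypothesis.
\item The lower bound holds for every sequence of policies that is
\emph{averaging} in the sense of Definition~\ref{D2.2}. If the differences
between service and abandonment rates are not modulated, every sequence is
averaging, and the two theorems of \cite{ADPZ} hold as stated.
\item Under condition \eqref{E-S} on the rates, the optimal cost over \emph{all}
admissible policies converges to the value of a diffusion problem that has one
control for each state of the environment.
\end{enumerate}
We do not determine the limit over all admissible policies when \eqref{E-S}
fails.

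The method is to cut time into periods of length $h$. Over one period, the queue
and the diffusion both follow the same Euler step, up to an error of order
$h^{3/2}$. This step is a contraction in the following sense: any action at one
state can be answered by an action at a second state that brings the two closer.
The contraction gives moment bounds that are uniform in time. It also gives a
solution of the discrete-time Bellman equation whose Lipschitz constant depends
neither on $h$ nor on the discount rate. Summing this equation along the paths
of either system shows that both optimal costs are close to the same number.

Several ingredients have precedents. The gauge in which we measure the
contraction is an unsmoothed form of the Lyapunov function of Arapostathis,
Hmedi and Pang \cite{AHP}, which builds on \cite{GS12}; we apply it to the
difference of two states. Answering one control by another is the idea behind
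the nonexpansivity condition of Quincampoix and Renault \cite{QR11}. The work
closest in method is that of Abeille, Bouchard and Croissant \cite{ABC}, who use
a contraction and a verification argument to compare ergodic problems for jump
processes and diffusions. They assume uniform ellipticity and work with a smooth
solution of the HJB equation. Time discretization of controlled diffusions is
classical; see \cite{Kry99,PY25}. We handle the fluctuations of the environment
with a Poisson equation, as is done in \cite{ABMT,ADPZ}. Limit problems with one
control for each state of a fast chain are familiar in hierarchical production
planning \cite{SZ94}.

\subsection{Organization of the paper}
Section~\ref{S2} describes the model and states the results and the
counterexample. Section~\ref{S3} contains the contraction, the one-period
estimate and the moment bounds. The lower and upper bounds are proved in
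Section~\ref{S4}. The counterexample is verified in Appendix~\ref{SA},
independently of Sections~\ref{S3} and~\ref{S4}.

\subsection{Notation}
For $y\in\RR^d$, we write $\abs{y}$ for the Euclidean norm, $\abs{y}_1$ for the
$\ell^1$ norm, and $y^\pm$ for the coordinatewise positive and negative parts.
The unit vectors are $e_i$, and
\[
e\df(1,\dots,1)^{\mathsf T},\qquad s(y)\df\langle e,y\rangle^+,\qquad
\Act\df\{u\in\RR^d_+\colon\langle e,u\rangle=1\}.
\]
For a random vector $Y$, let $\norm{Y}_p\df(\Exp\abs{Y}^p)^{1/p}$. The
predictable quadratic variation of a martingale $\Xi$ is the matrix
$\langle\Xi\rangle$, and $\Rightarrow$ is convergence in law. For $p\ge2$ we use
the Burkholder and Burkholder--Rosenthal inequalities \cite{Bur73,LLP80} in the
forms
\begin{equation}\label{E-BR}
\Bigl\lVert\sum_j\xi_j\Bigr\rVert_p^2\le C_p\sum_j\norm{\xi_j}_p^2,\qquad
\norm{\Xi(t)}_p\le C_p\Bigl(\norm{\tr\langle\Xi\rangle(t)}_{p/2}^{1/2}
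+\epsilon\Bigr).
\end{equation}
Here the $\xi_j$ are martingale differences, and $\Xi$ is a martingale that
starts at $0$ and has jumps bounded by the constant $\epsilon$.

\section{The Model and Control Problems}\label{S2}

The $n^{\rm th}$ system has $n$ servers and $d$ classes of customers. Its
environment is a Markov chain $J^n$ on $\cK=\{1,\dots,K\}$ with generator
$n^\alpha G$, where $\alpha>0$ and $G$ is irreducible with stationary law $\pi$.
While $J^n=k$, customers of class $i$ arrive at rate $\lambda^n_i(k)$, each one
in service departs at rate $\mu^n_i(k)$, and each one in queue abandons at rate
$\gamma^n_i(k)$. A superscript $\pi$ denotes the average over $k$ under $\pi$.
Let $\beta\df\max\{1/2,\,1-\alpha/2\}$. We always work in the averaged H--W
regime of \cite{ADPZ}, which is the following.

\begin{assumption}\label{A2.1}
There are positive numbers $\lambda_i(k)$, $\mu_i(k)$, $\gamma_i(k)$ and real
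numbers $\hat\lambda_i(k)$, $\hat\mu_i(k)$ such that
\[
n^{-\beta}\bigl(\lambda^n_i(k)-n\lambda_i(k)\bigr)\to\hat\lambda_i(k),\quad
n^{1-\beta}\bigl(\mu^n_i(k)-\mu_i(k)\bigr)\to\hat\mu_i(k),\quad
\gamma^n_i(k)\to\gamma_i(k),
\]
and the loads $\rho_i\df\lambda^\pi_i/\mu^\pi_i$ add up to $1$.
\end{assumption}

Let $X^n_i$ and $Q^n_i$ count the customers of class $i$ in the system and in
queue, and put
\[
\hat X^n\df n^{-\beta}(X^n-n\rho),\qquad \hat Q^n\df n^{-\beta}Q^n .
\]
The initial states $\hat X^n(0)$ are deterministic and converge to $x\in\RR^d$.

\subsection{Scheduling policies}
The work-conserving queue vectors at a state $y\in\ZZ^d_+$ form the set
\[
\cQ^n(y)\df\bigl\{q\in\ZZ^d_+\colon q\le y,\
\langle e,q\rangle=(\langle e,y\rangle-n)^+\bigr\}.
\]

\begin{definition}\label{D2.1}
An \emph{admissible policy} is a process $Q^n(t)\in\cQ^n(X^n(t))$ that is
progressively measurable for a filtration $(\cF_t)$ relative to which
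\begin{itemize}
\item[(i)] $J^n$ is a Markov chain with generator $n^\alpha G$;
\item[(ii)] the arrivals, service completions and abandonments of class $i$ are
counting processes with intensities $\lambda^n_i(J^n)$,
$\mu^n_i(J^n)(X^n_i-Q^n_i)$ and $\gamma^n_i(J^n)Q^n_i$.
\end{itemize}
No two of the processes in (i) and (ii) jump at the same time.
\end{definition}

Thus $\hat Q^n\in s(\hat X^n)\Act$, and every feedback rule in $(X^n,J^n)$ is
admissible.

\begin{remark}
In \cite[Definition~2.1]{ADPZ} a policy is adapted to the joint history of the
queue and of $J^n$, and this history is required to be independent of certain
future increments. Future service counts depend on the present state, even under
a static priority rule. That requirement must therefore be read as one on the
driving Poisson processes, as in \cite{AMR04}. Definition~\ref{D2.1} is its
martingale form.
\end{remark}

\subsection{The limiting controlled diffusions}
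For $k\in\cK$ define
\begin{gather*}
M(k)\df\diag\bigl(\mu_i(k)\bigr),\qquad
B(k)\df\diag\bigl(\mu_i(k)-\gamma_i(k)\bigr),\\
\ell_i(k)\df\hat\lambda_i(k)-\rho_i\hat\mu_i(k),\qquad
f_i(k)\df\lambda_i(k)-\rho_i\mu_i(k).
\end{gather*}
Since $f^\pi=0$, the Poisson equation $G\phi=-f$ has a solution
$\phi\colon\cK\to\RR^d$. Let
\[
\Sigma(k)\df\Ind_{\{\alpha\ge1\}}\diag\bigl(\lambda_i(k)+\rho_i\mu_i(k)\bigr)
+\Ind_{\{\alpha\le1\}}\sum_{l\in\cK}G_{kl}
\bigl(\phi(l)-\phi(k)\bigr)\bigl(\phi(l)-\phi(k)\bigr)^{\mathsf T}.
\]
An \emph{action} is a family $u=(u^1,\dots,u^K)\in\Act^K$, where $u^k$ gives the
proportions of the classes in the queue while the environment is in state $k$.
Set
\[
v(u)\df\sum_{k\in\cK}\pi_kB(k)u^k,\qquad
b(y,u)\df\ell^\pi-M^\pi y+s(y)v(u).
\]
The controlled diffusion is
\begin{equation}\label{E-sde}
\D\hat X(t)=b\bigl(\hat X(t),U(t)\bigr)\,\D t+\D W(t),\qquad\hat X(0)=x.
\end{equation}
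Here $W$ is a Brownian motion with covariance $\Sigma^\pi$ relative to a
filtration for which $U$ is progressively measurable. We consider the two action
sets
\[
\bA_0\df\{u\in\Act^K\colon u^1=\dots=u^K\},\qquad\bA_1\df\Act^K .
\]
With controls in $\bA_0\cong\Act$, \eqref{E-sde} is the diffusion of
\cite{ADPZ}. Indeed, the drifts agree, and
\[
\Sigma^\pi=\Ind_{\{\alpha\ge1\}}\diag(2\lambda^\pi_i)
+\Ind_{\{\alpha\le1\}}\bigl(f\phi^{\mathsf T}+\phi f^{\mathsf T}\bigr)^\pi .
\]
The last average is the symmetric part of the matrix $\Theta$ of \cite{ADPZ},
which is the only part that enters the generator. For $\alpha<1$ the rank of
$\Sigma^\pi$ is at most $K-1$, so it can be singular.

\subsection{The discounted and ergodic problems}
As in \cite{ADPZ}, let $\trc(q)\df c\abs{q}^m$ with $c>0$ and $m\ge1$. (We do
not treat the nonconvex costs mentioned in \cite[Remark~2.1]{ADPZ}.) Put
\[
\rc(y,u)\df\sum_{k\in\cK}\pi_k\trc\bigl(s(y)u^k\bigr).
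\]
The cost rate $\mathfrak c(t)$ is $\trc(\hat Q^n(t))$ for the queue, and
$\rc(\hat X(t),U(t))$ for the diffusion. We denote the ergodic criterion by the
discount rate $\vartheta=0$, and define
\[
\fJ_\vartheta\df\int_0^\infty\E^{-\vartheta t}\Exp\mathfrak c(t)\,\D t
\quad(\vartheta>0),\qquad
\fJ_0\df\limsup_{T\to\infty}\frac1T\int_0^T\Exp\mathfrak c(t)\,\D t .
\]
Let $\hat V^n_\vartheta$ be the infimum of $\fJ_\vartheta(Q^n)$ over admissible
policies. Let $\hat V_\vartheta(x)$ and $\hat V^*_\vartheta(x)$ be the infima of
$\fJ_\vartheta$ for \eqref{E-sde} over controls with values in $\bA_0$ and in
$\bA_1$, respectively. Theorems~2.2 and~2.3 of \cite{ADPZ} assert that
\begin{equation}\label{E-claim}
\lim_{n\to\infty}\hat V^n_\vartheta=\hat V_\vartheta(x)\qquad
\text{for all }\vartheta\ge0 .
\end{equation}

\begin{definition}\label{D2.2}
A sequence of admissible policies is \emph{averaging} if, for every $\tau>0$,
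\begin{equation}\label{E-avg}
\sup_{t\ge0}\,\biggl\lVert\int_t^{t+\tau}\bigl(B(J^n(r))-B^\pi\bigr)
\hat Q^n(r)\,\D r\biggr\rVert_2\;\xrightarrow[n\to\infty]{}\;0 .
\end{equation}
\end{definition}

Static priorities and other Lipschitz feedback rules in $X^n$ are averaging; see
Remark~\ref{R3.1}. The next two theorems are proved together in
Section~\ref{S4}.

\begin{theorem}\label{T2.1}
For every $\alpha>0$ and $\vartheta\ge0$ the following hold.
\begin{itemize}
\item[\textup{(i)}] Some averaging sequence satisfies
$\fJ_\vartheta(Q^n)\to\hat V_\vartheta(x)$. Hence
$\limsup_n\hat V^n_\vartheta\le\hat V_\vartheta(x)$.
\item[\textup{(ii)}] Every averaging sequence satisfies
$\liminf_n\fJ_\vartheta(Q^n)\ge\hat V_\vartheta(x)$.
\end{itemize}
In particular, \eqref{E-claim} holds if $\mu_i(k)-\gamma_i(k)$ does not depend
on $k$ for any $i$. The ergodic value $\hat V_0(x)$ never depends on $x$.
\end{theorem}

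\begin{theorem}\label{T2.2}
Suppose that
\begin{equation}\label{E-S}
\sum_{k\in\cK}\pi_k\max_i\frac{\bigl(\mu_i(k)-\gamma_i(k)\bigr)^+}{\mu^\pi_i}<1 .
\end{equation}
Then $\hat V^n_\vartheta\to\hat V^*_\vartheta(x)$ for every $\alpha>0$ and
$\vartheta\ge0$, and $\hat V^*_0(x)$ does not depend on $x$.
\end{theorem}

Condition \eqref{E-S} holds, whatever the arrival and abandonment rates, if the
service rates are unmodulated or are modulated by a factor common to all
classes.

\subsection{A counterexample}
The averaging hypothesis cannot be dropped from Theorem~\ref{T2.1}\,(ii). The
following is proved in Appendix~\ref{SA}.

\begin{proposition}\label{P2.1}
Let $d=K=2$, $G_{12}=G_{21}=1$, $\trc(q)=\abs{q}$, $x=(5,5)$, and
\[
\lambda^n_i(k)=\frac n2+45n^\beta,\qquad\mu^n_i(k)=1,\qquad
\gamma^n_i(k)=\begin{cases}9&\text{if }i=k,\\1&\text{if }i\ne k.\end{cases}
\]
For every $\alpha>0$, and for both $\vartheta=0$ and $\vartheta=1$,
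\[
\limsup_{n\to\infty}\hat V^n_\vartheta\le11<\frac{50}{3\sqrt2}
\le\hat V_\vartheta(x).
\]
\end{proposition}

For $\alpha\ge1$ the covariance in this example is the identity, so the failure
is not caused by degeneracy. The gap in \cite{ADPZ} lies in the proofs of
Lemmas~4.1 and~4.5. There $\Ind_{\{J^n=k\}}$ is replaced by $\pi_k$ inside
integrals that also contain the control, which may oscillate together with
$J^n$. Condition \eqref{E-avg} asks that this replacement be valid in the drift,
uniformly in time.

\section{Stability Properties}\label{S3}

From now on $\bA$ is either $\bA_0$ or $\bA_1$, and in the second case
\eqref{E-S} is assumed. For a period $h\in(0,1]$, let
\[
t_j\df jh,\qquad I_j\df[t_j,t_{j+1}),\qquad F(y,u)\df y+h\,b(y,u).
\]
Constants $C$ may depend on the data of the problem and on an exponent $p$, but
not on $h$, $n$, time, or the policy. All statements are made for small $h$ and
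for $n\ge n_0(h)$. The threshold $n_0$ may depend on the sequence of policies,
but never on time.

\begin{lemma}\label{L3.1}
There are $\theta>0$ and $c_0>0$, independent of $h$, such that the gauge
\[
\Psi(z)\df\sum_{i=1}^d\frac{z_i^++\theta z_i^-}{\mu^\pi_i}
\]
has the following property. For all $y,\tilde y\in\RR^d$ and $u\in\bA$ there is
$\tilde u\in\bA$ with
\[
\Psi\bigl(F(y,u)-F(\tilde y,\tilde u)\bigr)\le(1-c_0h)\Psi(y-\tilde y),\qquad
\max_k\,\abs{s(y)u^k-s(\tilde y)\tilde u^k}_1\le\abs{y-\tilde y}_1 .
\]
\end{lemma}

\begin{proof}
The function $\Psi$ is subadditive, positively homogeneous, and comparable to
$\abs{\,\cdot\,}$. The sum $\sum_iv_i(u)^+/\mu^\pi_i$ is at most
$\max_i(1-\gamma^\pi_i/\mu^\pi_i)^+$ on $\bA_0$, and at most the left side of
\eqref{E-S} on $\bA_1$. Both bounds are less than $1$, so we can fix $\theta>0$
with $\kappa\df\max_{u\in\bA}\Psi(v(u))<1$. Let $z\df y-\tilde y$.

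If $s(y)\ge s(\tilde y)$, take $\tilde u=u$. Since
$s(y)-s(\tilde y)\le\abs{z^+}_1$, we have
\[
\Psi\bigl(F(y,u)-F(\tilde y,u)\bigr)
\le\Psi(z-hM^\pi z)+h\kappa\abs{z^+}_1
=\Psi(z)-h\bigl((1-\kappa)\abs{z^+}_1+\theta\abs{z^-}_1\bigr).
\]

If $s(y)<s(\tilde y)$, then $s(\tilde y)-s(y)=\omega\abs{z^-}_1$ for some
$\omega\in(0,1]$. We assign the extra queue to the classes in which $\tilde y$
exceeds $y$. That is, we define $\tilde u\in\bA$ by
$s(\tilde y)\tilde u^k=s(y)u^k+\omega z^-$. The $i^{\rm th}$ coordinate of
$F(y,u)-F(\tilde y,\tilde u)$ is then
\[
(1-h\mu^\pi_i)z_i\quad\text{if }z_i\ge0,\qquad
\bigl(1-h(1-\omega)\mu^\pi_i-h\omega\gamma^\pi_i\bigr)z_i\quad\text{if }z_i<0 .
\]
In both cases the claims hold with
$c_0\df(1-\kappa)\min_i\min\{\mu^\pi_i,\gamma^\pi_i\}$.
\end{proof}

We drop the superscript $n$ from $\hat X^n$, $\hat Q^n$ and $J^n$. For the queue
and the diffusion alike, we write $X_j\df\hat X(t_j)$. Nearest points below are
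taken in $\abs{\,\cdot\,}_1$, with ties broken lexicographically.

\begin{definition}\label{D3.1}
A \emph{review policy} chooses at time $t_j$ an $\cF_{t_j}$-measurable action
$u_j\in\bA$ such that $n^\beta s(X_j)u^k_j\in\cQ^n(X^n(t_j))$ for all $k$. For
$t\in I_j$, it takes $Q^n(t)$ to be the point of $\cQ^n(X^n(t))$ nearest to
$n^\beta s(X_j)u_j^{J(t)}$.
\end{definition}

We treat three cases at once.
\begin{itemize}
\item[(D)] The diffusion under a control $U$ with values in $\bA$. Let $u_j$ be
the time average of $U$ over $I_j$.
\item[(Q)] The queue under a sequence of admissible policies, assumed averaging
if $\bA=\bA_0$. Write $\hat Q=s(\hat X)U$ with $U\in\Act$, taking $U=e_d$ when
the queue is empty. Let $u^k_j$ be the average of $U$ over $I_j$ if
$\bA=\bA_0$, and over $I^k_j\df\{t\in I_j\colon J(t)=k\}$ if $\bA=\bA_1$. An
average over a null set is taken to be $e_d$.
\item[(P)] The queue under a sequence of review policies with period $h$. Let
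$u_j$ be the chosen action, and put $U(t)\df u_j^{J(t)}$ on $I_j$.
\end{itemize}
In cases (Q) and (P) we have
\begin{equation}\label{E-hold}
\abs{\hat Q(t)-s(X_j)U(t)}_1\le\abs{\hat X(t)-X_j}_1,\qquad t\in I_j .
\end{equation}
For (Q) this is clear. For (P) it holds because each $q\in\cQ^n(y)$ is within
distance $1$ of $\cQ^n(y\pm e_i)$. Indeed, after an arrival, add $e_i$ to $q$ if
the queue has to grow. After a departure with $q\ne0$, remove one customer from
$q$, of class $i$ if $q_i>0$.

Next we record the dynamics of the queue. By Assumption~\ref{A2.1}, the only
part of the drift of $\hat X$ that grows with $n$ is $n^{1-\beta}f(J)$. Let
$\Xi$ be the sum of the martingale part of $\hat X$ and the martingale
\[
n^{1-\beta}\int_0^tf(J(r))\,\D r
+n^{1-\beta-\alpha}\bigl(\phi(J(t))-\phi(J(0))\bigr).
\]
We have $n^{1-\beta-\alpha}\to0$, $n^{1-2\beta}\to\Ind_{\{\alpha\ge1\}}$ and
$n^{2-2\beta-\alpha}\to\Ind_{\{\alpha\le1\}}$. Computing the drift and the
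quadratic variation from the intensities therefore gives
\begin{align}
\hat X(t)&=\hat X(0)+\int_0^t\Bigl(\ell(J)-M(J)\hat X+B(J)\hat Q
+o(1)(1+\abs{\hat X})\Bigr)\D r+\Xi(t)+o(1),\label{E-dyn}\\
\langle\Xi\rangle(t)&=\int_0^t\Bigl(\Sigma(J)+o(1)(1+\abs{\hat X})\Bigr)\D r,
\label{E-qv}
\end{align}
and the jumps of $\Xi$ are $o(1)$. Each $o(1)$ here is bounded by a deterministic
sequence that tends to $0$ and depends neither on time nor on the policy.

\begin{lemma}\label{L3.2}
Let $p\ge2$ in cases \textup{(D)} and \textup{(P)}, and $p=2$ in case
\textup{(Q)}. Let $\xi_j$ be the increment over $[t_j,t_{j+1}]$ of $W$ in case
\textup{(D)}, and of $\Xi$ otherwise. Define $\eta_j$ by
\begin{equation}\label{E-step}
X_{j+1}=F(X_j,u_j)+\xi_j+\eta_j .
\end{equation}
For an integer $N\ge1$, put $a\df1+\sup_{t\le t_N}\norm{\hat X(t)}_p$. Then $a$
is finite, and for $j<N$,
\begin{equation}\label{E-est}
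\norm{\xi_j}_p\le C\sqrt{ha},\qquad
\sup_{t\in I_j}\norm{\hat X(t)-X_j}_p\le C\sqrt h\,a,\qquad
\norm{\eta_j}_p\le Ch^{3/2}a .
\end{equation}
\end{lemma}

\begin{proof}
In case (D), the finiteness of $a$ and the first two bounds follow from the
linear growth of $b$. Since $b$ is affine in $u$, we have
$\eta_j=\int_{I_j}\bigl(b(\hat X,U)-b(X_j,U)\bigr)\D t$. The third bound follows
because $b$ is Lipschitz in the state.

In cases (Q) and (P), $a$ is finite because the arrival rates of the
$n^{\rm th}$ system are bounded. By \eqref{E-BR} and \eqref{E-qv},
$\norm{\Xi(t)-\Xi(t_j)}_p\le C\sqrt{ha}$ for $t_j\le t\le t_{j+1}$. Together
with \eqref{E-dyn}, this gives the first two bounds.

Write $Y\approx Y'$ if $\norm{Y-Y'}_p\le Ch^{3/2}a$, and let $\abs{I^k_j}$ be the
Lebesgue measure of $I^k_j$. By the ergodic theorem for finite chains,
$\abs{I^k_0}\to h\pi_k$ in $L^p$ as $n\to\infty$, for every initial state of
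$J$. Conditioning on $\cF_{t_j}$, we obtain
\begin{equation}\label{E-occ}
(1+\abs{X_j})\bigl(\abs{I^k_j}-h\pi_k\bigr)\approx0 .
\end{equation}
Now \eqref{E-dyn}, the second bound in \eqref{E-est}, and \eqref{E-occ} yield
\[
X_{j+1}-X_j-\xi_j\approx h(\ell^\pi-M^\pi X_j)+\int_{I_j}B(J)\hat Q\,\D t .
\]
In case (P), and in case (Q) with $\bA=\bA_1$, \eqref{E-hold} and \eqref{E-occ}
give
\begin{equation}\label{E-B1}
\int_{I_j}B(J)\hat Q\,\D t\approx s(X_j)\sum_{k\in\cK}\abs{I^k_j}B(k)u^k_j
\approx h\,s(X_j)v(u_j),
\end{equation}
so that $\eta_j\approx0$. Whenever $\bA=\bA_0$, \eqref{E-hold} gives
\begin{equation}\label{E-B0}
\int_{I_j}B^\pi\hat Q\,\D t\approx h\,s(X_j)v(u_j).
\end{equation}
In the remaining case, (Q) with $\bA=\bA_0$, we get $\eta_j\approx0$ from
\eqref{E-B0} and from \eqref{E-avg} with $\tau=h$.
\end{proof}

\begin{lemma}\label{L3.3}
With $p$ as in Lemma~\ref{L3.2}, we have $\sup_{t\ge0}\norm{\hat X(t)}_p\le C$.
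In case \textup{(P)} with $\bA=\bA_0$, the supremum in \eqref{E-avg} is at most
$C(\tau\sqrt h+h)$.
\end{lemma}

\begin{proof}
Let $\zeta_0\df0$ and $\zeta_{j+1}\df(1-h)\zeta_j+\xi_j+\eta_j$. Since
$\sum_{i\ge0}(1-h)^i=1/h$, \eqref{E-BR} and \eqref{E-est} give
$\norm{\zeta_j}_p\le C(\sqrt a+\sqrt h\,a)$ for $j\le N$. By \eqref{E-step}, the
vectors $Y_j\df X_j-\zeta_j$ satisfy
$\abs{Y_{j+1}-F(Y_j,u_j)}\le Ch\abs{\zeta_j}$. Since $F(0,\cdot)=h\ell^\pi$,
Lemma~\ref{L3.1} with $\tilde y=0$ shows that
\[
\Psi(Y_{j+1})\le(1-c_0h)\Psi(Y_j)+Ch(1+\abs{\zeta_j}).
\]
Take $L^p$ norms and iterate, and use \eqref{E-est} between the times $t_j$.
This gives $a\le C(1+\sqrt a+\sqrt h\,a)$. For small $h$ it follows that
$a\le C$, whatever $N$ is.

For the second claim, each full period contributes at most $Ch^{3/2}$ to the
norm in \eqref{E-avg}, by \eqref{E-B1} and \eqref{E-B0}. There are at most two
partial periods, and each contributes at most $Ch$.
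\end{proof}

\begin{remark}\label{R3.1}
Suppose that $Q^n=q^n(X^n)$ for uniformly Lipschitz maps $q^n$, as under a
static priority rule. Let $U$ be the vector of queue proportions at time $t_j$,
held constant on $I_j$, and let $u_j=(U,\dots,U)$. Then \eqref{E-hold} holds for
every $h$, up to a constant factor. The two proofs above use nothing else about
case (P) with $\bA=\bA_0$. Letting $n\to\infty$ and then $h\to0$ in
Lemma~\ref{L3.3} shows that such a sequence is averaging.
\end{remark}

\section{Asymptotic Optimality}\label{S4}

Fix $\vartheta\ge0$. We first make the cost Lipschitz. For $L\ge1$, let $\trc_L$
agree with $\trc$ for $\abs{q}\le L$, and continue it affinely in $\abs{q}$ with
matching slope. Then $\trc_L$ is convex and Lipschitz, and
$0\le\trc(q)-\trc_L(q)\le c\abs{q}^{m+1}/L$. Define $\rc_L$, $\mathfrak c_L$ and
$\fJ^L_\vartheta$ accordingly. Lemma~\ref{L3.3} with $p=m+1$ gives
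\begin{equation}\label{E-trunc}
\fJ^L_\vartheta\le\fJ_\vartheta\ \text{ in all cases},\qquad
\fJ_\vartheta\le\fJ^L_\vartheta+C/L\ \text{ in cases (D) and (P)}.
\end{equation}
Constants $C_L$, and the threshold $n_0$, may depend on $L$; constants $C$ do
not.

Let $r_j\df\Exp\int_{I_j}\mathfrak c_L(t)\,\D t$ be the cost of one period. Then
$0\le r_j\le C_Lh$ by Lemma~\ref{L3.3}, and
\begin{equation}\label{E-cost}
r_j\ge h\Exp\rc_L(X_j,u_j)-C_Lh^{3/2}.
\end{equation}
To see this, replace $\hat Q(t)$ by $s(X_j)U(t)$, or $\hat X(t)$ by $X_j$ in
case (D). By \eqref{E-hold} and \eqref{E-est}, this changes $r_j$ by at most
$C_Lh^{3/2}$. Then apply Jensen's inequality on $I_j$ or on each $I^k_j$,
according to the definition of $u_j$, and in the latter case use \eqref{E-occ}.
Jensen's inequality is an equality in case (P), and in case (D) if $U$ is
constant on $I_j$. In these two situations we therefore also have
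\begin{equation}\label{E-cost2}
r_j\le h\Exp\rc_L(X_j,u_j)+C_Lh^{3/2}.
\end{equation}

\subsection{The discrete-time control problem}
Let $\delta\df\E^{-\vartheta h}$ and $Pw(y)\df\Exp w(y+W(h))$.

\begin{lemma}\label{L4.1}
There are $\varrho\in\RR$ and a $C_L$-Lipschitz function $w$ with $w(0)=0$ such
that
\begin{equation}\label{E-Bell}
w(y)+h\varrho=\min_{u\in\bA}\,\bigl[h\rc_L(y,u)+\delta\,Pw(F(y,u))\bigr],
\qquad y\in\RR^d .
\end{equation}
\end{lemma}

\begin{proof}
Denote the right side by $\mathcal Tw(y)$. Choose $\Lambda=C_L$ so large that
the action $\tilde u$ of Lemma~\ref{L3.1} always satisfies
$\rc_L(\tilde y,\tilde u)-\rc_L(y,u)\le c_0\Lambda\Psi(y-\tilde y)$. The set
\[
\mathcal W\df\bigl\{w\colon w(0)=0,\
w(\tilde y)-w(y)\le\Lambda\Psi(y-\tilde y)\text{ for all }y,\tilde y\bigr\}
\]
is convex, and compact for locally uniform convergence. For $w\in\mathcal W$,
apply Lemma~\ref{L3.1} to a minimizer $u$ at $y$. This gives
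\[
\mathcal Tw(\tilde y)-\mathcal Tw(y)
\le\bigl(c_0h+\delta(1-c_0h)\bigr)\Lambda\Psi(y-\tilde y)
\le\Lambda\Psi(y-\tilde y).
\]
So $w\mapsto\mathcal Tw-\mathcal Tw(0)$ maps $\mathcal W$ into itself, and it is
continuous by dominated convergence. By the Schauder--Tychonoff theorem it has a
fixed point $w$. Take $\varrho=\mathcal Tw(0)/h$.
\end{proof}

We compare all costs with the number
\[
\Phi\df w(x)+\frac{h\varrho}{1-\delta}\quad\text{if }\vartheta>0,\qquad
\Phi\df\varrho\quad\text{if }\vartheta=0 .
\]
The next lemma lets us treat the noise of one period as Gaussian.

\begin{lemma}\label{L4.2}
Fix $L$ and $h$. Let $Y_j$ be $\cF_{t_j}$-measurable and bounded in $L^2$,
uniformly in $j$ and $n$. Then, for large $n$,
\[
\sup_{j\ge0}\,\bigl\lvert\Exp w(Y_j+\xi_j)-\Exp Pw(Y_j)\bigr\rvert\le h^{3/2}.
\]
\end{lemma}

\begin{proof}
In case (D) the difference is zero. Otherwise we use the martingale central
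limit theorem \cite[Chapter~7, Theorem~4.1]{EK86} in the following form. Let
$\mathcal M^n$ be square integrable martingales whose jumps are bounded by
constants tending to $0$, and for which $\langle\mathcal M^n\rangle$ is
continuous. If $\mathcal M^n(0)\Rightarrow Y$ and
$\langle\mathcal M^n\rangle(r)\to r\Sigma^\pi$ in probability for each $r$, then
$\mathcal M^n\Rightarrow Y+W$, with $W$ independent of $Y$.

It suffices to show that the difference tends to $0$ for an arbitrary choice of
$j=j(n)$. Passing to a subsequence, we may assume that $Y_j\Rightarrow Y$. Take
$\mathcal M^n(r)\df Y_j+\Xi(t_j+r)-\Xi(t_j)$. The hypotheses hold by
\eqref{E-qv}, Lemma~\ref{L3.3}, and the ergodic theorem for $J$. The functions
$w$ and $Pw$ are Lipschitz, and their arguments are bounded in $L^2$. Hence both
expectations converge to $\Exp Pw(Y)$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{lemma}[lower bound]\label{L4.3}
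In cases \textup{(D)} and \textup{(Q)} we have
$\fJ_\vartheta\ge\Phi-C_L\sqrt h$.
\end{lemma}

\begin{proof}
The action $u_j$ may depend on the noise $\xi_j$. We therefore evaluate
\eqref{E-Bell} after the noise has been added, which gives the pathwise
inequality
\[
w(X_j+\xi_j)+h\varrho\le h\rc_L(X_j+\xi_j,u_j)
+\delta\,Pw\bigl(F(X_j+\xi_j,u_j)\bigr).
\]
By \eqref{E-step},
$\abs{F(X_j+\xi_j,u_j)-X_{j+1}}\le Ch\abs{\xi_j}+\abs{\eta_j}$. Take
expectations. Use Lemma~\ref{L4.2} with $Y_j=X_j$ on the left, and
\eqref{E-est}, Lemma~\ref{L3.3} and \eqref{E-cost} on the right. We obtain
\[
\Exp Pw(X_j)+h\varrho\le r_j+\delta\Exp Pw(X_{j+1})+C_Lh^{3/2}.
\]
Multiplying by $\delta^j$ and summing, we get
\begin{equation}\label{E-sum}
\sum_{j<N}\delta^jr_j\ge Pw(X_0)-\delta^N\Exp Pw(X_N)
+\bigl(\varrho-C_L\sqrt h\bigr)\,h\sum_{j<N}\delta^j .
\end{equation}
Here $\Exp\abs{Pw(X_N)}\le C_L$, and $\abs{Pw(X_0)-w(x)}\le C_L\sqrt h$ for
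large $n$. If $\vartheta=0$, divide by $Nh$ and let $N\to\infty$. If
$\vartheta>0$, let $N\to\infty$, and note that $h/(1-\delta)\le C$ and
$\abs{\sum_j\delta^jr_j-\fJ^L_\vartheta}\le C_Lh$. In both cases
$\fJ^L_\vartheta\ge\Phi-C_L\sqrt h$, and \eqref{E-trunc} completes the proof.
\end{proof}

\subsection{Proof of the upper bound}

\begin{lemma}[upper bound]\label{L4.4}
There are a control in case \textup{(D)}, and a sequence of review policies in
case \textup{(P)}, for which $\fJ_\vartheta\le\Phi+C_L\sqrt h+C/L$.
\end{lemma}

\begin{proof}
The expression minimized in \eqref{E-Bell} is continuous and $\bA$ is compact,
so there is a Borel minimizer $u_*(y)$. For the diffusion, use the control
$u_j=u_*(X_j)$ on $I_j$. For the queue, choose $u_j\in\bA$ so that
$n^\beta s(X_j)u^k_j$ is the point of $\cQ^n(X^n(t_j))$ nearest to
$n^\beta s(X_j)u^k_*(X_j)$, with $u_j=u_*(X_j)$ if $s(X_j)=0$. Then
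\begin{equation}\label{E-round}
s(X_j)\,\abs{u^k_j-u^k_*(X_j)}_1\le d\,n^{-\beta}+Cn^{\beta-1}\abs{X_j}^2 .
\end{equation}
Indeed, if $\abs{X_j}_1\le\frac12n^{1-\beta}\min_i\rho_i$, then every class has
at least as many customers as the whole queue. The constraint $q\le y$ in
$\cQ^n$ is then void, and only rounding to integers is needed. Otherwise the
left side is at most $2\abs{X_j}_1\le Cn^{\beta-1}\abs{X_j}^2$.

Since $0<\beta<1$, Lemma~\ref{L3.3} shows that the right side of
\eqref{E-round} has mean at most $\sqrt h$ for large $n$. Now $b$ and $\rc_L$
depend on $u$ only through $s(y)u$, and in a Lipschitz way. So, in both cases,
\eqref{E-Bell} gives
\[
\Exp w(X_j)+h\varrho\ge h\Exp\rc_L(X_j,u_j)
+\delta\Exp Pw\bigl(F(X_j,u_j)\bigr)-C_Lh^{3/2}.
\]
This time $Y_j=F(X_j,u_j)$ is $\cF_{t_j}$-measurable. Lemma~\ref{L4.2},
\eqref{E-step}, \eqref{E-est} and \eqref{E-cost2} therefore yield
\[
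\Exp w(X_j)+h\varrho\ge r_j+\delta\Exp w(X_{j+1})-C_Lh^{3/2}.
\]
Summing as in \eqref{E-sum}, we get $\fJ^L_\vartheta\le\Phi+C_L\sqrt h$. The
claim follows from \eqref{E-trunc}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T2.1} and~\ref{T2.2}]
Let $V$ be the value of the diffusion problem with action set $\bA$. Put
$\varepsilon\df C_L\sqrt h+C/L$, which is made arbitrarily small by choosing
first $L$ and then $h$. Lemmas~\ref{L4.3} and~\ref{L4.4} in case (D) give
$\abs{V-\Phi}\le\varepsilon$. For $\vartheta=0$ the number $\Phi$ does not depend
on $x$, and hence neither does $V$. By the same lemmas in cases (Q) and (P),
\begin{itemize}
\item[(a)] every sequence in case (Q) satisfies
$\liminf_n\fJ_\vartheta(Q^n)\ge V$;
\item[(b)] the review policies of Lemma~\ref{L4.4} satisfy
$\fJ_\vartheta(Q^n)\le V+2\varepsilon$ for $n\ge n_0(L,h)$.
\end{itemize}

Let $\bA=\bA_1$. Apply (a) to policies whose costs are within $1/n$ of
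$\hat V^n_\vartheta$. Together with (b), this proves Theorem~\ref{T2.2}.

Let $\bA=\bA_0$. Then (a) is Theorem~\ref{T2.1}\,(ii). For (i), choose pairs
$(L_l,h_l)$ along which $\varepsilon\to0$ and $h_l\to0$, and strictly increasing
integers $n_l\ge n_0(L_l,h_l)$. For $n_l\le n<n_{l+1}$, use the review policy
with parameters $(L_l,h_l)$. This sequence is averaging by Lemma~\ref{L3.3}, and
its cost tends to $V$ by (a) and (b). Finally, if $B(k)$ does not depend on $k$,
then every sequence is averaging, and \eqref{E-claim} follows from (i) and (ii).
\end{proof}

\appendix

\section{Proof of Proposition~\ref{P2.1}}\label{SA}

In this example $\rho_i=1/2$, $\ell^\pi_i=45$, $\mu^\pi_i=1$ and
$\gamma^\pi_i=5$.

\smallskip\noindent\emph{The diffusion.}
Under any control with values in $\bA_0$, the total $S\df\langle e,\hat X\rangle$
starts at $10$ and has drift $90+S^--5S^+$. This drift lies between $90-5S^+$
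and $90-S$, so
\[
10+\int_0^t\bigl(90-5\Exp S^+(r)\bigr)\D r\le\Exp S(t)
\le\min\{90,\,\Exp S^+(t)\}.
\]
Dividing by $t$ shows that the long-run average of $\Exp S^+$ is at least $18$.
Integrating against $\E^{-t}\D t$ shows that
$H\df\int_0^\infty\E^{-t}\Exp S^+(t)\,\D t$ satisfies $100-5H\le H$, that is,
$H\ge50/3$. The cost rate is at least $S^+/\sqrt2$. Hence
$\hat V_\vartheta(x)\ge50/(3\sqrt2)>11.7$ for $\vartheta\in\{0,1\}$.

\smallskip\noindent\emph{The queue.}
While $J^n=k$, give preemptive priority to class $3-k$. The scaled queue of the
priority class is $D\df n^{-\beta}(X^n_{3-J^n}-n)^+$, and all other waiting
customers abandon at rate $9$.

We first show that $D$ is negligible. Every customer leaves at rate at least
$1$. So $X^n_i(t)$ is stochastically dominated by the state $Y$ at time $t$ of an
$M/M/\infty$ queue with the same initial state and arrival rate, and with unit
service rate. This $Y$ is the sum of independent binomial and Poisson variables,
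and $\Exp Y\le n/2+Cn^\beta$. Thus
\[
\Exp2^{Y-n}\le\exp\bigl(n/2+Cn^\beta-n\log2\bigr)\to0 .
\]
Since $(y^+)^2\le C2^y$, we get $\sup_t\norm{D(t)}_2\to0$.

The total $S^n\df\langle e,\hat X^n\rangle$ has drift $\psi(S^n)+8D$, where
$\psi(y)\df90+y^--9y^+$. Its jumps have size $n^{-\beta}$ and occur at rate at
most $2n+n^\beta\bigl(90+9(S^n)^+\bigr)$. The function $\psi$ vanishes at $10$
and has slope at most $-1$, so $(y-10)\psi(y)\le-(y-10)^2$. Since
$n^{1-2\beta}\le1$, the function $g_n(t)\df\Exp(S^n(t)-10)^2$ satisfies
\[
g_n'\le-2g_n+16\norm{D}_2\sqrt{g_n}+2+n^{-\beta}\bigl(180+9\sqrt{g_n}\bigr)
\le-2g_n+2+o(1)(1+g_n),
\]
uniformly in $t$. As $g_n(0)\to0$, it follows that $\limsup_n\sup_tg_n(t)\le1$.
The expected cost rate is
$\Exp\abs{\hat Q^n(t)}\le\Exp(S^n(t))^+\le10+\sqrt{g_n(t)}$. Hence
$\limsup_n\hat V^n_\vartheta\le11$ for $\vartheta\in\{0,1\}$. \qed

\end{document}
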